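\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[a4paper,hmargin=2.6cm,vmargin=3.2cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\bC}{\mathbb C}
\newcommand{\bD}{\mathbb D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\bn}{\mathbf n}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\pf}[1]{\noindent{\em Proof of #1}:}
\newcommand{\epf}{\hfill$\Box$\medskip}

\begin{document}

\title{Large deviations and hole probability for zeroes\\ of arbitrary Gaussian analytic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $F$ be a Gaussian analytic function with an arbitrary covariance. We show that every large deviation of $\log|F|$ is produced, at the optimal exponential cost, by adding a deterministic function to $F$ and lowering its covariance. The constants in the estimates do not depend on $F$. This leads to a variational formula for the probability that $F$ has no zeroes in a given set. For the disks $\{|z|\le r\}$, $r\uparrow1$, it gives the logarithm of this probability up to powers of $\log\frac1{1-r}$ and a small change of the radius. It gives the main term as soon as the logarithm is much larger than $\frac1{1-r}$, and this threshold cannot be lowered. In particular, let $F(z)=\sum\zeta_na_nz^n$ have radius of convergence $1$, with $a_0=1$, and put $S_F(r)=\sum\log_+(a_n^2r^{2n})$. If $(1-r)S_F(r)\to\infty$, then the hole probability equals $\exp(-(1+o(1))S_F(r))$ outside a set of radii of density zero. No regularity of the coefficients is needed.
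\end{abstract}

\section{Introduction}

The mean distribution of the zeroes of a Gaussian analytic function (GAF) is given by the Edelman--Kostlan formula, whatever the covariance may be~\cite{HKPV}. Sharp estimates for rare events, on the other hand, have required additional structure, such as independent Taylor coefficients or an explicit joint density of the zeroes. The best studied rare event is the hole event, on which the function has no zeroes in a given set. Nishry~\cite{Nishry} found its logarithmic asymptotics for all entire Gaussian Taylor series. Buckley, Nishry, Peled and Sodin~\cite{BNPS} treated series in the unit disk with power-law coefficients, and named the case of arbitrary coefficients as the ultimate goal; see also~\cite{NishryT}.

In this work we obtain large deviation estimates that are valid for every GAF. Let $\cH$ be a Hilbert space of analytic functions on a domain $\Omega\subset\bC$, with continuous point evaluations and an orthonormal basis $(f_n)$. We consider
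\[
F=\sum_n\zeta_nf_n ,
\]
where the $\zeta_n$ are independent standard complex Gaussian variables. The law of $F$ does not depend on the basis, and every centred GAF has this form. We assume that $\sigma_F^2=\bE|F|^2$ does not vanish, which can be achieved by dividing out the deterministic zeroes.

There are two elementary ways to force $F$ to behave atypically: one can shift it, and one can damp some of its coefficients. A \emph{tilt} is a pair $\tau=(h,T)$, where $h\in\cH$ and $T\ge0$ is a trace class operator on $\cH$. Let $(g_n)$ be an orthonormal basis with $Tg_n=t_ng_n$, and put
\[
G_T=\sum_n\frac{\zeta_ng_n}{\sqrt{1+t_n}}\,,\qquad \sigma_T^2=\bE|G_T|^2,\qquad F_\tau=h+G_T .
\]
The \emph{cost} and the \emph{profile} of the tilt are
\[
J(\tau)=\|h\|^2+\log\det(I+T),\qquad u_\tau=\tfrac12\log\bE|F_\tau|^2=\tfrac12\log\bigl(|h|^2+\sigma_T^2\bigr).
\]

\subsection{The main results}

The first theorem says that tilts account for all large deviations. In Theorems~\ref{thm:LD}--\ref{thm:log}, the constants $c$ and $C$ are numerical and $C_\e$ depends only on $\e\in(0,\frac12]$.

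\begin{theorem}\label{thm:LD}
Let $F$ be any GAF, let $\rho$ be any compactly supported probability measure on $\Omega$, and let $\|\cdot\|_\rho$ be the norm of $L^1(\rho)$. Then,

\smallskip\noindent{\rm(i)} for every $s\ge0$,
\[
\bP\Bigl[\ \inf_{J(\tau)\le s}\bigl\|\log|F|-u_\tau\bigr\|_\rho\ge C_\e\Bigr]\le2e^{-(1-\e)s};
\]
{\rm(ii)} for every tilt $\tau$,
\[
\bP\Bigl[\bigl\|\log|F|-u_\tau\bigr\|_\rho\le C\Bigr]\ge\tfrac12e^{-J(\tau)} .
\]
One can take $C_\e=C\e^{-1}\log\e^{-1}$.
\end{theorem}

It follows at once that, for every $1$-Lipschitz functional $\Phi$ on $L^1(\rho)$ and every real $t$,
\begin{equation}\label{eq:Lip}
\tfrac12e^{-\cI(t+C)}\le\bP\bigl[\Phi(\log|F|)\ge t\bigr]\le2e^{-(1-\e)\cI(t-C_\e)},\qquad \cI(t)=\inf\{J(\tau)\colon\Phi(u_\tau)\ge t\}.
\end{equation}
This applies to every linear statistic of the zeroes,
\[
\sum_{F(z)=0}\varphi(z)=\frac1{2\pi}\int\log|F|\,\Delta\varphi,\qquad\varphi\in C^2_c(\Omega),
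\]
normalized by $\int|\Delta\varphi|=2\pi$. One takes $\rho$ with density $|\Delta\varphi|/2\pi$.

\medskip
Theorem~\ref{thm:LD} does not distinguish between having few zeroes and having none. The next two theorems do. For a non-empty compact set $K\subset\Omega$, put
\[
H(K)=-\log\bP[F\ne0\text{ on }K],\qquad \Psi(K)=\inf\{J(h,T)\colon\ \sigma_T<|h|\text{ on }K\}.
\]
We write $H(r)$ and $\Psi(r)$ when $K=r\bar\bD$, and denote by $K_\delta$ the closed $\delta$-neighbourhood of $K$.

\begin{theorem}\label{thm:hole}
Let $F$ be any GAF. Suppose that $K_\delta\subset\Omega$ and that $\partial K$ can be covered by $N$ disks of radius $\delta$. Then
\[
H(K_\delta)\ge(1-\e)\Psi(K)-C_\e N,\qquad H(K)\le\Psi(K_\delta)+CN .
\]
\end{theorem}

When $r\uparrow1$, we call a set $E$ of radii \emph{small} if $|E\cap[r,1)|=o(1-r)$. When $r\to\infty$, we call it small if it has finite logarithmic length.

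\begin{corollary}\label{cor}
Suppose that $\Psi(r)$ is finite for all $r$, and that either $\Omega=\bD$ and $(1-r)\Psi(r)\to\infty$, or $\Omega=\bC$ and $\Psi(r)\to\infty$. Then $H(r)=(1+o(1))\Psi(r)$ outside a small set.
\end{corollary}

Theorem~\ref{thm:hole} gives no lower bound on $H$ when $\Psi$ is smaller than $N$. For disks, the two quantities still agree in that range up to logarithmic factors.

\begin{theorem}\label{thm:log}
Let $F$ be any GAF and let $r\bar\bD\subset\Omega$. For $0<\delta<1$, put $r_0=(1-\delta)r$ and $R=\log(10/\delta)$. Then
\[
H(r)\ge\frac{c\,\Psi(r_0)}{(R\log R)^2}-1,\qquad H(r_0)\le CR\,\Psi(r).
\]
\end{theorem}

For Taylor series the variational problems can be solved. Let
\begin{equation}\label{eq:Taylor}
F(z)=\sum_{n\ge0}\xi_na_nz^n,\qquad a_0=1,\quad a_n\ge0,
\end{equation}
where $(\xi_n)$ is a centred complex Gaussian sequence whose covariance matrix lies between $A^{-1}I$ and $AI$. Independent standard coefficients correspond to $A=1$. Put
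\[
S(r,t)=\sum_{n\ge0}\log\bigl(1+e^{-2t}a_n^2r^{2n}\bigr),\qquad S(r)=S(r,0),\qquad S_F(r)=\sum_{n\ge0}\log_+(a_n^2r^{2n}),
\]
and let $\cN(r)=\sum_{F(z)=0}\log_+(r/|z|)$ be the integrated counting function of the zeroes.

\begin{theorem}\label{thm:Taylor}
For every series \eqref{eq:Taylor} the following holds, with constants that may depend on $A$.

\smallskip\noindent{\rm(i)} For all $r$ smaller than the radius of convergence and all $t\ge0$,
\[
-\log\bP[\cN(r)\le t]\ge(1-\e)S(r,t+C_\e)-2,\qquad-\log\bP[\cN(r)\le t+C]\le S(r,t)+1.
\]
{\rm(ii)} If the radius of convergence is $1$, then
\[
cS(r)-2\le H(r)\le CS\bigl(\tfrac{1+r}2\bigr)\log\tfrac2{1-r}\,,\qquad 0<r<1 .
\]
{\rm(iii)} If the radius of convergence is $1$ and $(1-r)S(r)\to\infty$, or if $F$ is entire and not constant, then, outside a small set,
\[
H(r)=(1+o(1))S(r)=(1+o(1))S_F(r).
\]
\end{theorem}

\subsection{Previous work}

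\subsubsection{Gaussian Taylor series}
Sodin and Tsirelson~\cite{ST} found the order of $H(r)$ for $a_n=1/\sqrt{n!}$. The entire case of Theorem~\ref{thm:Taylor}(iii) with $A=1$ is Nishry's theorem~\cite{Nishry}. In the disk, Skaskiv and Kuryliak~\cite{SK} obtained the same asymptotics for log-concave $(a_n)$ satisfying $(1-r)\log\log\sigma_F(r)\to\infty$.

For $a_n^2\simeq n^{L-1}$, the paper~\cite{BNPS} found three regimes. If $L>1$, then $H(r)\sim S_F(r)$. If $L=1$, then $H(r)\simeq\frac1{1-r}$. If $0<L<1$ and $(a_n)$ does not increase, then $H(r)\simeq(1-r)^{-L}\log\frac1{1-r}$. For $a_n=1$, Peres and Vir\'ag~\cite{PV} had shown that $(1-r)H(r)\to\pi^2/12$.

\subsubsection{General covariance}
The large deviation bound known for all GAFs is Offord's estimate, in the form given by Sodin~\cite{Sodin}. It says that a linear statistic with $\int|\Delta\varphi|=2\pi$ deviates from its mean by $t$ with probability at most $3e^{-t}$. Since $|u_\tau-\log\sigma_F|\le\frac12J(\tau)$, inequality \eqref{eq:Lip} contains this estimate up to the values of the constants. It replaces the exponent $t$ by the true rate for the given GAF.

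\subsubsection{Special ensembles}
Zeitouni and Zelditch~\cite{ZZ} proved a large deviation principle for the zeroes of Gaussian polynomials, using their joint density. Ghosh and Nishry~\cite{GN} carried this approach over to $a_n=1/\sqrt{n!}$. It has since been applied to compact Riemann surfaces~\cite{DGW,WX} and to other radial weights~\cite{Du}. Our proofs do not use the joint density.

\subsubsection{Sources of the method}
Shifting and damping, combined with a Gaussian correlation inequality, is how the lower bounds on the hole probability are proved in~\cite{BNPS}. Our Lemma~\ref{lem:cost} and Section~\ref{sec:lower} follow that paper. Determinants of covariance matrices enter the upper bounds in~\cite{Nishry,BNPS}, where the sample points are fixed in advance. Here the points depend on $F$.

Revealing a few values in order to simplify a conditional law is the idea behind the pinning lemma~\cite{Montanari,RT} and the work of Kozma and Samotij~\cite{KS} on lower tails. In form, \eqref{eq:Lip} resembles the nonlinear large deviation estimates of Chatterjee and Dembo~\cite{CD} and Eldan~\cite{Eldan}, but it requires no complexity assumption. The rescaling in Lemma~\ref{lem:disk} is that of Zalcman~\cite{Zalcman} and Brody~\cite{Brody}.

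\subsection{Several comments on the theorems}

\subsubsection{}
The growth condition in Corollary~\ref{cor} and in Theorem~\ref{thm:Taylor}(iii) cannot be relaxed to growth of order $\frac1{1-r}$. For $a_n=1$ and $A=1$, we have $(1-r)S(r)\to\pi^2/24$, and \eqref{eq:PsiS} below gives
\[
\limsup_{r\uparrow1}\,(1-r)\Psi(r)\le\frac{\pi^2}{24}+\frac{\log2}2<\frac{\pi^2}{12}=\lim_{r\uparrow1}\,(1-r)H(r).
\]
So the transition at $L=1$ found in~\cite{BNPS} occurs where the cost of the hole becomes comparable to its perimeter $N$. The case $0<L<1$ shows that the logarithmic factor in the upper bounds for $H$ in Theorems~\ref{thm:log} and~\ref{thm:Taylor}(ii) is needed.

\subsubsection{}\label{sec:regular}
No exceptional set is needed in Theorem~\ref{thm:Taylor}(iii) if $S(r')\sim S(r)$ whenever $1-r'\sim1-r$. This recovers the case $L>1$ of~\cite{BNPS}. It also covers slowly growing coefficients, about which that paper asks. For example, if $a_n\simeq\log^\beta(n+2)$ with $\beta>0$, then
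\[
H(r)=\frac{\beta^2+o(1)}{1-r}\Bigl(\log\log\frac1{1-r}\Bigr)^2 .
\]

\subsubsection{}
Large deviations are stable under bounded changes of the covariance. Suppose that the squared norm of $\cH$ is changed by a factor between $A^{-1}$ and $A$. Divide $h$ by $\sqrt A$ and the form $\langle Tg,g\rangle$ by $A$. By the min-max principle the cost does not increase, and the profile moves by at most $\frac12\log A$. Hence the two GAFs satisfy \eqref{eq:Lip} with the same function $\cI$, once $C$ and $C_\e$ are increased by $\frac12\log A$.

\subsubsection{}
The proof of Theorem~\ref{thm:LD} does not use analyticity. It applies unchanged to continuous complex Gaussian fields, in particular to GAFs of several variables.

\subsubsection{}
Some questions are left open. When $H(r)=O(\frac1{1-r})$, we determine it only up to logarithmic factors, and we do not know the best power of $R$ in the first inequality of Theorem~\ref{thm:log}. Also, \eqref{eq:Lip} says nothing about deviations smaller than $C_\e$.

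\subsubsection*{Notation}
\begin{itemize}
\item A complex Gaussian variable is one of the form $a+b\zeta$, where $\zeta$ has density $\frac1\pi e^{-|z|^2}$. A family is complex Gaussian if all its finite linear combinations are.
\item $D(z,s)$ is the open disk of radius $s$ about $z$, and $\bD=D(0,1)$. The normalized arc length on $\{|z|=r\}$ is $\mu_r$.
\item $k_z$ is the reproducing kernel of $\cH$, so that $g(z)=\langle g,k_z\rangle$.
\item The values of $c,C,C_\e>0$ may change from one occurrence to the next. We write $X\simeq Y$ if $X/Y$ is bounded above and below, and $X\sim Y$ if $X/Y\to1$.
\end{itemize}

\section{Idea of the proof}

\subsection{Upper bound for large deviations}
Given a sample of $F$, we build a tilt that approximates it, starting from $(0,0)$. If the current profile is far from $\log|F|$, we choose a point where the two disagree and pin $F$ there. This means that we make $h$ interpolate $F$ at that point and reduce the variance there to about $|F|^2$.

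For fixed points, the probability of reaching a cost $J$ is about $e^{-J}$. We must also pay for the choice of the points. We stop as soon as the price of choosing the next point would exceed $\e$ times the increase of the cost. At that moment the disagreement has exponential tails with respect to $\rho$.

\subsection{Upper bounds on the hole probability}
For Theorem~\ref{thm:hole}, we take $\rho$ spread over a neighbourhood of $\partial K$. On the hole event we may divide by $F$, so subharmonicity turns bounds in the mean into pointwise bounds. We then pin a few derivatives in each of the $N$ boundary disks. This gives $\sigma_T<|h|$ on $K$ at an additional price $C_\e N$.

For Theorem~\ref{thm:log}, we observe $F$ with noise in a sequence of disks, so that its conditional law is always that of some $F_\tau$. As long as the inequality $\sigma_T<|h|$ fails, there is a disk in which the next observation detects a zero with probability at least $cR^{-2}$. On the hole event this cannot continue for much more than $R^2(H(r)+1)$ steps.

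\subsection{Lower bounds}
A symmetric event that is typical for $G_T$ holds for $F-h$ with probability at least about $e^{-J(h,T)}$. For the hole event we pass from variances to suprema by \v Sid\'ak's inequality.

\section{Preliminaries}

\subsection{One Gaussian variable}

\begin{lemma}\label{lem:one}
Let $X=a+b\zeta$ be a non-zero complex Gaussian variable. Then
\[
\bE\bigl|\log|X|-\tfrac12\log\bE|X|^2\bigr|\le C,\qquad\bE e^{-|X|^2}\le(1+|b|^2)^{-1}.
\]
\end{lemma}

\pf{Lemma~\ref{lem:one}} For the first bound, assume that $|a|^2+|b|^2=1$. Then $\bE\log_+|X|\le\frac12$. Averaging over the argument of $\zeta$ gives $\bE\log|X|=\bE\log\max(|a|,|b\zeta|)\ge-C$. The second expectation equals $(1+|b|^2)^{-1}\exp(-|a|^2/(1+|b|^2))$. \epf

\subsection{Tilts}
Put $\|g\|_T^2=\|g\|^2+\langle Tg,g\rangle$. For a bounded linear functional $L$, let $\|L\|_T$ be the dual norm. Then $\|L\|_T^2=\bE|L(G_T)|^2$, and in particular
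\begin{equation}\label{eq:sigma}
\sigma_T(z)=\sup\{|g(z)|\colon\|g\|_T\le1\}.
\end{equation}

\begin{lemma}\label{lem:det}
Suppose that $\sum_i\|L_i\|_T^2<\infty$, and define $T'$ by $\|g\|_{T'}^2=\|g\|_T^2+\sum_i|L_i(g)|^2$. Then $T'$ is of trace class and
\[
\log\det(I+T')\le\log\det(I+T)+\sum_i\log\bigl(1+\|L_i\|_T^2\bigr),
\]
with equality if there is only one functional.
\end{lemma}

\pf{Lemma~\ref{lem:det}} For one functional this is the formula for the determinant of a rank one perturbation. In general, add the functionals one at a time. The dual norms decrease at each step. \epf

\begin{lemma}\label{lem:cost}
For every measurable $\Theta\ge0$, we have $\bE\Theta(G_T)\le\det(I+T)\,\bE\Theta(F)$. For every measurable set of functions $B$ with $B=-B$,
\[
\bP[F-h\in B]\ge e^{-J(h,T)}\,\bP[G_T\in B].
\]
\end{lemma}

\pf{Lemma~\ref{lem:cost}} The density of $\zeta/\sqrt{1+t}$ is at most $1+t$ times the density of $\zeta$. This gives the first bound for events that depend on finitely many coefficients in the basis $(g_n)$, and hence in general. By the Cameron--Martin formula and the symmetry of $B$,
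\[
\bP[F-h\in B]=e^{-\|h\|^2}\,\bE\bigl[\cosh(2\operatorname{Re}\langle F,h\rangle)\mathbf 1_B(F)\bigr]\ge e^{-\|h\|^2}\bP[F\in B].
\]
The second bound now follows from the first. \epf

\subsection{Interpolation}
Let $V\subset\cH$ be spanned by the vectors that represent finitely many functionals $g\mapsto g^{(i)}(z)$. We denote by $P_VF$ the element of $V$ on which these functionals take the same values as on $F$. Almost surely, $F$ is a locally uniform limit of elements of $\cH$, and then $P_VF$ is defined for all such $V$ at once. If $V\subset V'$, then $P_{V'}F-P_VF$ is orthogonal to $V$. For non-random $V$, the vector $P_VF$ is standard Gaussian in $V$ and is independent of $F-P_VF$.

\section{Upper and lower bounds for large deviations}

\subsection{The pinning procedure}

The following lemma is the main step. The factor $\Xi$ in it will be needed only in Section~\ref{sec:upper2}.

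\begin{lemma}\label{lem:pin}
Let $0<\e\le\frac14$. After enlarging the probability space, one can define a random space $V$ spanned by finitely many kernels $k_z$, and a random operator $T\ge0$ that vanishes on $V^\perp$, with the following properties. Put $h=P_VF$.

\smallskip\noindent{\rm(a)} Almost surely,
\[
\int\Gamma^\e\dd\rho\le\frac{16}{\e^2},\qquad\text{where}\quad\Gamma=\Bigl(1+\frac{\sigma_T^2}{|F|^2}\Bigr)\Bigl(1+\frac{|F-h|^2}{\sigma_T^2}\Bigr).
\]
{\rm(b)} For each space $W$ spanned by finitely many kernels, let $\Xi_W\ge0$ be a function of $F-P_WF$, jointly measurable in $W$ and $F$, with $\bE\,\Xi_W\le1$. Then
\[
\bE\bigl[e^{(1-2\e)J(h,T)}\,\Xi_V\bigr]\le2 .
\]
\end{lemma}

\pf{Lemma~\ref{lem:pin}} A \emph{word} of length $m\ge0$ is a sequence $w=(z_j,\ell_j)_{j=1}^m$ of points $z_j\in\Omega$ and integers $\ell_j\ge0$. Starting from $T_0=0$, it defines the operators
\[
\langle T_jg,g\rangle=\langle T_{j-1}g,g\rangle+\alpha_j|g(z_j)|^2,\qquad\alpha_j=\frac{e^{\ell_j}-1}{\sigma^2_{T_{j-1}}(z_j)}.
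\]
Put $T_w=T_m$, $V_w=\operatorname{span}(k_{z_j})$ and $h_w=P_{V_w}F$. By Lemma~\ref{lem:det}, the tilt $(h_w,T_w)$ has cost
\[
J_w=\|h_w\|^2+\textstyle\sum_j\ell_j .
\]
We say that $w$ \emph{fits} if $\alpha_j|F(z_j)|^2\le1$ for all $j$. In this case $\langle T_wh_w,h_w\rangle\le m$.

\smallskip\emph{Fixed words.} For a non-random word, the operator $T_w$ is non-random. A Gaussian integration over $V_w$ gives
\[
\bE\exp\bigl((1-\e)\|h_w\|^2-\langle T_wh_w,h_w\rangle\bigr)=\frac1{\det_{V_w}(\e I+T_w)}\le\e^{-m}e^{-\sum\ell_j}.
\]
Since $\Xi_{V_w}$ is independent of $h_w$, we get
\[
\bE\bigl[e^{(1-\e)J_w}\mathbf 1_{\{w\text{ fits}\}}\Xi_{V_w}\bigr]\le(e/\e)^m\,e^{-\e\sum\ell_j}.
\]
Let ${\rm d}w$ denote integration against $\rho$ in each $z_j$ and summation in each $\ell_j$. As $\sum_\ell e^{-\e\ell}\le2/\e$,
\begin{equation}\label{eq:words}
\int_{\text{length }m}\bE\bigl[e^{(1-\e)J_w}\mathbf 1_{\{w\text{ fits}\}}\Xi_{V_w}\bigr]\dd w\le(6/\e^2)^m .
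\end{equation}

\emph{Extending a word.} Almost surely, $F\ne0$ holds $\rho$-almost everywhere. Fix such an $F$ and a word $w$ that fits, and write $\sigma=\sigma_{T_w}$. Given $z$ with $F(z)\ne0$, append to $w$ the pair $(z,\ell)$, where
\[
\ell=\bigl\lfloor\log\bigl(1+\sigma^2(z)/|F(z)|^2\bigr)\bigr\rfloor .
\]
The new word $w'$ also fits. The function $g=h_{w'}-h_w$ is orthogonal to $V_w$, so $\|g\|_{T_w}=\|g\|$. By \eqref{eq:sigma},
\[
|F(z)-h_w(z)|=|g(z)|\le\sigma(z)\|g\|.
\]
Therefore the increment $\gamma_w(z)=J_{w'}-J_w=\ell+\|g\|^2$ satisfies
\begin{equation}\label{eq:gain}
e^{1+\gamma_w(z)}\ge\Bigl(1+\frac{\sigma^2(z)}{|F(z)|^2}\Bigr)\Bigl(1+\frac{|F(z)-h_w(z)|^2}{\sigma^2(z)}\Bigr).
\end{equation}

\emph{The random word.} Put $B=12/\e^2$ and start with the empty word. If the current word satisfies $\int e^{\e\gamma_w}\dd\rho\le B$, stop. Otherwise, choose $z$ at random with a $\rho$-density not exceeding $B^{-1}e^{\e\gamma_w}$, and extend the word as above. Such a density is obtained by normalizing $\min(e^{\e\gamma_w},M)$, where $M$ is the least integer for which this function has integral larger than $B$.

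The increments add up to the cost. Hence, given $F$, the word obtained after $m$ steps has a sub-probability density with respect to ${\rm d}w$ which is at most
\[
B^{-m}e^{\e J_w}\mathbf 1_{\{w\text{ fits}\}} .
\]
By \eqref{eq:words} with $\Xi=1$, the probability of making $m$ steps is at most $2^{-m}$, so the procedure stops almost surely. Let $V$ and $T$ correspond to the final word. By \eqref{eq:words} again, the expectation in (b) is at most $\sum_{m\ge0}2^{-m}=2$. By \eqref{eq:gain} and the stopping rule, $\int\Gamma^\e\dd\rho\le e^\e B\le16/\e^2$. \epf

\subsection{Upper bound in Theorem~\ref{thm:LD}}
Let $\tau=(h,T)$ be the random tilt of Lemma~\ref{lem:pin}. By the triangle and Cauchy--Schwarz inequalities,
\[
\frac{|h|^2+\sigma_T^2}{|F|^2}\le2+\frac{2|F-h|^2+\sigma_T^2}{|F|^2}\le2\Gamma,\qquad
\frac{|F|^2}{|h|^2+\sigma_T^2}\le1+\frac{|F-h|^2}{\sigma_T^2}\le\Gamma .
\]
By (a) and Jensen's inequality, almost surely,
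\[
\bigl\|\log|F|-u_\tau\bigr\|_\rho\le\frac12\int\log(2\Gamma)\dd\rho\le\frac12\log2+\frac1{2\e}\log\frac{16}{\e^2}.
\]
By (b) with $\Xi=1$, we have $\bP[J(\tau)>s]\le2e^{-(1-2\e)s}$. Replacing $\e$ by $\e/2$ gives part (i). \epf

\subsection{Lower bound in Theorem~\ref{thm:LD}}
By Lemma~\ref{lem:one}, $\bE\|\log|h\pm G_T|-u_\tau\|_\rho\le C$. So, with probability at least $\frac12$, the function $G_T$ belongs to the symmetric set of those $g$ for which both norms $\|\log|h\pm g|-u_\tau\|_\rho$ are at most $4C$. Lemma~\ref{lem:cost} gives part (ii). \epf

\section{Upper bound on the hole probability in Theorem~\ref{thm:hole}}\label{sec:upper2}

\subsection{Beginning the proof}
Assume that $H=H(K_\delta)$ is finite and that $\e\le\frac14$. After multiplying $N$ by a numerical constant, we can find points $z_1,\dots,z_N\in\partial K$ such that the disks $D(z_j,\delta/16)$ cover $\partial K$. Let $\rho$ be the average of the normalized area measures on the disks $D(z_j,\delta)$.

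For a vector $\bn=(n_1,\dots,n_N)$ of non-negative integers, put $|\bn|=\sum n_j$. Let $W(\bn)$ be the span of $W$ and of the vectors that represent the functionals $g\mapsto g^{(i)}(z_j)$, $0\le i<n_j$. Define
\[
\Xi_W=2^{-N}\sum_{\bn}(\e/2)^{|\bn|}\exp\bigl((1-\e)\|P_{W(\bn)}F-P_WF\|^2\bigr).
\]
The vector in the exponent is a function of $F-P_WF$, and is standard Gaussian in a space of dimension at most $|\bn|$. Hence $\bE\,\Xi_W\le2^{-N}\sum_\bn2^{-|\bn|}=1$.

Apply Lemma~\ref{lem:pin}. By (b), there is an outcome for which $F\ne0$ on $K_\delta$, property (a) holds, and $e^{(1-2\e)J(h,T)}\Xi_V\le2e^H$. We fix this outcome, and the rest of the argument is deterministic. Put $h_\bn=P_{V(\bn)}F$ and $\la=\e^{-1}\log(2/\e)$. Since $\|h_\bn\|^2=\|h\|^2+\|h_\bn-h\|^2$, for every $\bn$ we have
\begin{equation}\label{eq:alln}
(1-2\e)J(h_\bn,T)\le H+2N+\e\la|\bn| .
\end{equation}

Let $M_j$ be the maximum of $(1+\sigma_T^2/|F|^2)^{1/2}$ on $\overline{D(z_j,\delta/2)}$. As $F$ has no zeroes in $D(z_j,\delta)$, the function $\log(1+\sigma_T^2/|F|^2)$ is subharmonic there. The sub-mean value inequality and (a) give $\sum_jM_j^{2\e}\le64N/\e^2$, whence
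\begin{equation}\label{eq:Mj}
\sum_j(1+\log M_j)^2\le C_\e N .
\end{equation}
Define linear functionals $c_{j,n}$ by the expansion
\[
\frac{g(z)}{F(z)}=\sum_{n\ge0}c_{j,n}(g)\Bigl(\frac{2(z-z_j)}\delta\Bigr)^n .
\]
By Cauchy's inequalities and \eqref{eq:sigma},
\begin{equation}\label{eq:cjn}
\|c_{j,n}\|_T\le M_j,\qquad\text{and}\qquad|g/F|\le\sum_{n\ge0}8^{-n}|c_{j,n}(g)|\quad\text{on }D(z_j,\delta/16).
\end{equation}

\subsection{Reducing the variance}
Define $T'$ by
\[
\|g\|_{T'}^2=\|g\|_T^2+16\sum_{j,n}4^{-n}|c_{j,n}(g)|^2 .
\]
By Lemma~\ref{lem:det}, \eqref{eq:Mj} and \eqref{eq:cjn},
\begin{equation}\label{eq:Tprime}
\log\det(I+T')-\log\det(I+T)\le\sum_{j,n}\log\bigl(1+16\cdot4^{-n}M_j^2\bigr)\le C_\e N .
\end{equation}
If $\|g\|_{T'}\le1$, then $|c_{j,n}(g)|\le2^n/4$, so $|g/F|\le\frac13$ on $\partial K$. By the maximum principle and \eqref{eq:sigma},
\begin{equation}\label{eq:third}
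\sigma_{T'}\le\tfrac13|F|\quad\text{on }K .
\end{equation}

\subsection{Correcting the shift}
Let $n_j^0$ be the least integer with $4^{n_j^0}\ge4M_j\sqrt\la$. By \eqref{eq:Mj}, $|\bn^0|\le C_\e N$. Among the vectors with $n_j\ge n_j^0$ for all $j$, choose $\bn$ which maximizes
\[
\|h_\bn\|^2-\la|\bn| .
\]
The maximum exists because, by \eqref{eq:alln}, the difference $\|h_\bn\|^2-\frac12\la|\bn|$ is bounded above.

We claim that $h_\bn$ is close to $F$ on $K$. Fix $j$. For $n<n_j$ we have $c_{j,n}(F-h_\bn)=0$. For $n\ge n_j$, let $\bn'$ be obtained from $\bn$ by raising $n_j$ to $n+1$, and put $g=h_{\bn'}-h_\bn$. By maximality,
\[
\|g\|^2=\|h_{\bn'}\|^2-\|h_\bn\|^2\le\la(n+1)\le\la4^n .
\]
Since $g$ is orthogonal to $V$, we have $\|g\|_T=\|g\|$. Since $c_{j,n}(F-h_{\bn'})=0$, it follows that
\[
|c_{j,n}(F-h_\bn)|=|c_{j,n}(g)|\le2^nM_j\sqrt\la .
\]
By \eqref{eq:cjn}, on $D(z_j,\delta/16)$ we get
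\[
|1-h_\bn/F|\le M_j\sqrt\la\sum_{n\ge n_j}4^{-n}\le\tfrac13 .
\]
By the maximum principle, the bound $|1-h_\bn/F|\le\frac13$ holds on all of $K$.

\subsection{Completing the proof}
Together with \eqref{eq:third}, this gives $\sigma_{T'}<|h_\bn|$ on $K$. By \eqref{eq:Tprime},
\[
\Psi(K)\le J(h_\bn,T')\le J(h_\bn,T)+C_\e N .
\]
Comparing $\bn$ with $\bn^0$, we see that $\la|\bn|\le\|h_\bn\|^2+\la|\bn^0|$. Substituting this into \eqref{eq:alln} gives $(1-3\e)J(h_\bn,T)\le H+C_\e N$. Replacing $\e$ by $\e/3$, we obtain the first inequality of Theorem~\ref{thm:hole}. \epf

\section{Upper bound on the hole probability in Theorem~\ref{thm:log}}

By scaling, we may assume that $r=1$ and $\sigma_F(0)=1$. We also assume that $H=H(1)$ is finite, and put $K=(1-\delta)\bar\bD$. Call a tilt \emph{exposed} if $\sigma_T(0)\le\frac12|h(0)|$, while $\sigma_T\ge|h|$ at some point of $K$.

\subsection{Finding a disk where a zero is likely}

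\begin{lemma}\label{lem:disk}
For an exposed tilt $\tau$, there are a disk $D(z_0,s)\subset\bD$ and a non-random zero-free analytic function $q$ on it, both depending measurably on $\tau$, such that
\[
\frac{F_\tau}q(z_0+sw)=\xi+\psi(w),\qquad w\in\bD .
\]
Here $\xi$ is a standard complex Gaussian variable independent of $\psi$, and
\[
\sup_\bD\bE|\psi|^2\le C,\qquad\bE|\psi'(0)|^2\ge cR^{-2}.
\]
\end{lemma}

\pf{Lemma~\ref{lem:disk}} We regard $X(z)=F_\tau(z)$ as a nowhere vanishing analytic function with values in $L^2(\bP)$. In this proof, norms and inner products refer to that space. The angle $\arccos\frac{|\langle X,Y\rangle|}{\|X\|\|Y\|}$ is the Fubini--Study distance between the complex lines through $X$ and $Y$. In this distance, $X(z)$ moves with speed
\[
X^\#=\min_{a\in\bC}\|X'-aX\|/\|X\| .
\]
The speed does not change if $X$ is multiplied by a zero-free analytic function. Let $\beta=\arctan(\sigma_T/|h|)$ be the angle between $X$ and the constant $1$, and let $\beta_0=\arctan\frac12>0.4$. Any segment that joins a point with $\beta\le\beta_0$ to a point with $\beta\ge\pi/4$ contains a subsegment on which
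\begin{equation}\label{eq:cross}
\beta\ge\beta_0\quad\text{and}\quad\int X^\#\,|{\rm d}z|\ge\pi/4-\beta_0 .
\end{equation}

First we find a disk $D(z_0,s)\subset\bD$ such that
\begin{equation}\label{eq:good}
\beta(z_0)\ge\beta_0,\qquad sX^\#(z_0)\ge c/R,\qquad sX^\#\le8\ \text{ on }D(z_0,s).
\end{equation}
Let $\Lambda$ be the maximum of $(1-|z|)X^\#(z)$ over $\bar\bD$, attained at $z_1$.

Suppose that $\Lambda\le8$. As $\tau$ is exposed, \eqref{eq:cross} holds on a radial segment in $K$. On this segment $\int(1-|z|)^{-1}|{\rm d}z|\le R$, so it contains a point $z_0$ with $(1-|z_0|)X^\#(z_0)\ge c/R$. Take $s=\frac12(1-|z_0|)$.

Suppose that $\Lambda>8$. Take $s=1/X^\#(z_1)<\frac18(1-|z_1|)$. Then $sX^\#\le2$ on $D(z_1,4s)$. If $\beta(z_1)\ge\beta_0$, take $z_0=z_1$. Otherwise, we use that $\beta\ge\pi/4$ somewhere in $D(z_1,2s)$. Indeed, if not, then $\|X/h-1\|<1$ in that disk, and Cauchy's inequality gives $X^\#(z_1)\le\|(X/h)'(z_1)\|\le1/(2s)$, which is false. So \eqref{eq:cross} holds on a segment in $D(z_1,2s)$, and this segment contains a point $z_0$ with $sX^\#(z_0)\ge c$. This proves \eqref{eq:good}.

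Now divide $s$ by $100$ and perturb the disk slightly. We obtain a disk with rational centre and radius such that $\beta(z_0)>0.4$, $sX^\#(z_0)>c/R$, and $sX^\#<0.1$ in the disk. To make the choice measurable, take the first such disk in a fixed enumeration. Put
\[
\xi=G_T(z_0)/\sigma_T(z_0),\qquad q(z)=\langle X(z),\xi\rangle .
\]
The angle between $X(z_0)$ and $\xi$ equals $\pi/2-\beta(z_0)$. Hence the angle between $X(z)$ and $\xi$ is less than $\pi/2-0.3$ in the disk. Thus $q\ne0$ and $1\le\|X/q\|\le C$ there. The function $X/q-\xi$ is orthogonal to $\xi$, and therefore independent of it. Finally, $\|(X/q)'\|\ge X^\#\|X/q\|\ge X^\#$. \epf

For an analytic function $f$ on $\frac14\bD$, let $d(f)$ be its uniform distance on $\frac14\bD$ to the set of zero-free analytic functions.

\begin{lemma}\label{lem:zero}
There are $\kappa\simeq R^{-1}$ and $p\simeq R^{-2}$, not depending on $\tau$, such that
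\[
\bP[d(\xi+\psi)\ge2\kappa]\ge p .
\]
\end{lemma}

\pf{Lemma~\ref{lem:zero}} The Taylor coefficients of $\psi$ have bounded second moments. Together with Lemma~\ref{lem:one}, this shows that, with probability at least $\frac12$, we have $|\psi|\le C$ on $\frac14\bD$ and $|\psi'(0)|\ge c/R$. By Bloch's theorem, such a $\psi$ maps a subdomain of $\frac14\bD$ univalently onto a disk $D(a,4\kappa)$, where $\kappa=c/R$ and $|a|\le C$.

Given $\psi$, the event $|\xi+a|<\kappa$ has probability at least $c\kappa^2$. On this event, $\xi+\psi$ has a zero in the preimage of $D(a,3\kappa)$, and its modulus exceeds $2\kappa$ on the boundary of this preimage. It remains to apply Rouch\'e's theorem. \epf

\subsection{Observing $F$ with noise}
We use the standard formula for Gaussian conditioning. Suppose that $F$ has the law of $F_\tau$. Suppose that we observe the numbers $L_i(F)+\omega_i$, where $\sum\|L_i\|_T^2<\infty$ and the $\omega_i$ are new independent standard complex Gaussian variables. Then the conditional law of $F$ is that of $F_{(h',T')}$, with $T'$ as in Lemma~\ref{lem:det}. The conditional mean $h'$ lies in $\cH$, since it is the limit of an $\cH$-valued martingale whose increments have total variance at most $\operatorname{tr}(T'-T)$.

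First observe $\eta_0^{-1}F(0)+\omega$, where $\eta_0^2=e^{-H}/180$. From then on, $\sigma_T(0)\le\eta_0$. Put
\[
\eta=\kappa p/100,\qquad n=\lceil12(H+3)/p\rceil .
\]
We repeat the following step, at most $n$ times, as long as the tilt that describes the conditional law of $F$ is exposed. Take $z_0,s,q$ from Lemma~\ref{lem:disk}, and observe the Taylor coefficients of
\[
Y(w)=\frac Fq(z_0+sw)+\eta\sum_{i\ge0}\omega_i(2w)^i,
\]
with new variables $\omega_i$ each time. The corresponding functionals satisfy $\|L_i\|_T\le C\eta^{-1}2^{-i}$. By Lemma~\ref{lem:det}, one step increases $\log\det(I+T)$ by at most $C\log^2R$. So the final tilt $(h,T)$ satisfies
\begin{equation}\label{eq:finaldet}
\log\det(I+T)\le\log(1+\eta_0^{-2})+Cn\log^2R\le C(H+1)(R\log R)^2 .
\end{equation}

\subsection{Completing the proof}
We show that each of the following three events has probability at most $e^{-H}/10$.

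\smallskip\emph{The final tilt has $\sigma_T(0)>\frac12|h(0)|$.} Then $|h(0)|<2\eta_0$, so $|F(0)|\le3\eta_0$ with conditional probability at least $\frac12$. Hence this event has probability at most $2\,\bP[|F(0)|\le3\eta_0]\le18\eta_0^2$.

\smallskip\emph{$F\ne0$ on $\bar\bD$, and all $n$ steps are made.} Call a step \emph{positive} if $d(Y)\ge\kappa$. Call it \emph{noisy} if $\eta\sum_i2^{-i}|\omega_i|\ge\kappa$. Given the past, a step is noisy with probability at most $p/50$. By Lemma~\ref{lem:zero}, it is therefore positive with probability at least $p/2$. If $F$ has no zeroes, then every positive step is noisy. So either at most $pn/8$ of the $n$ steps are positive, or at least $pn/8$ of them are noisy. By the exponential Chebyshev inequality, the probability of this is at most
\[
e^{pn/8}\bigl(1-\tfrac p2(1-e^{-1})\bigr)^n+e^{-pn/8}\bigl(1+\tfrac p{50}(e-1)\bigr)^n\le2e^{-pn/12}\le2e^{-H-3}.
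\]

\emph{The final tilt has $\|h\|^2>2\log\det(I+T)+2H+6$.} Let $\Pi$ be the projection onto the span of the first $m$ basis vectors $f_i$, and let $\Sigma$ be the compression of $(I+T)^{-1}$ to that span. Given the observations, $\Pi F$ is Gaussian with mean $\Pi h$ and covariance $\Sigma$. By the symmetry of its centred part,
\[
2^m=\bE e^{\|\Pi F\|^2/2}\ge\bE\bigl[e^{\|\Pi h\|^2/2}/\det(I-\tfrac12\Sigma)\bigr].
\]
Moreover,
\[
2^m\det(I-\tfrac12\Sigma)\le e^{\operatorname{tr}(I-\Sigma)}\le e^{\sum t_i/(1+t_i)}\le\det(I+T).
\]
Letting $\Pi$ increase to the identity, we get $\bE[e^{\|h\|^2/2}/\det(I+T)]\le1$. So this event has probability at most $e^{-H-3}$.

\smallskip
The hole event has probability $e^{-H}$, so it contains an outcome outside these three events. For this outcome the final tilt is not exposed, although $\sigma_T(0)\le\frac12|h(0)|$. Hence $\sigma_T<|h|$ on $K$, and
\[
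\Psi(K)\le J(h,T)\le3\log\det(I+T)+2H+6 .
\]
By \eqref{eq:finaldet}, this proves the first inequality of Theorem~\ref{thm:log}. \epf

\section{Lower bound on the hole probability}\label{sec:lower}

We use \v Sid\'ak's inequality~\cite{Sidak}: if $(X_i)$ are jointly Gaussian centred real variables and $x_i>0$, then
\[
\bP\bigl[|X_i|\le x_i\text{ for all }i\bigr]\ge\prod_i\bP\bigl[|X_i|\le x_i\bigr].
\]

\begin{lemma}\label{lem:lower}
In the setting of Theorem~\ref{thm:hole}, for every $\la\ge1$,
\[
H(K)\le\la^2\Psi(K_\delta)+CNe^{-\la^2/4}.
\]
\end{lemma}

\pf{Lemma~\ref{lem:lower}} Let $\sigma_T<|h|$ on $K_\delta$, and take the points $z_j$ as in Section~\ref{sec:upper2}. Expand
\[
\frac{G_T(z)}{h(z)}=\sum_{n\ge0}X_{j,n}\Bigl(\frac{z-z_j}\delta\Bigr)^n .
\]
Then $\bE|X_{j,n}|^2\le1$. If the real and imaginary parts of every $X_{j,n}$ are at most $\la2^{n-1}$ in modulus, then $|G_T|<\la|h|$ on $\partial K$, and hence on $K$. By \v Sid\'ak's inequality, this happens with probability at least
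\[
\prod_{n\ge0}\bigl(1-e^{-\la^24^{n-1}}\bigr)^{2N}\ge\exp\bigl(-CNe^{-\la^2/4}\bigr).
\]
If $|F-\la h|<\la|h|$ on $K$, then $F\ne0$ on $K$. It remains to apply Lemma~\ref{lem:cost} to the tilt $(\la h,T)$, whose cost is at most $\la^2J(h,T)$. \epf

Taking $\la=1$ completes the proof of Theorem~\ref{thm:hole}.

For Theorem~\ref{thm:log}, we have $N\le C/\delta$, and $\la^2=4R$ gives $H(r_0)\le4R\Psi(r)+C$. The additive constant can be absorbed because $\Psi\ge1$. Indeed, if $\sigma_T<|h|$ at some point, then at that point
\[
\sigma_F^2/\det(I+T)\le\sigma_T^2<\|h\|^2\sigma_F^2,
\]
so $J(h,T)\ge\|h\|^2-\log\|h\|^2\ge1$. This completes the proof of Theorem~\ref{thm:log}. \epf

\section{Asymptotics for disks and for Taylor series}

\subsection{Removing the change of radius}

\begin{lemma}\label{lem:growth}
Let $\Theta(r)$ be positive, finite and non-decreasing. Suppose that $(1-r)\Theta(r)\to\infty$ as $r\uparrow1$, or that $\Theta(r)\to\infty$ as $r\to\infty$. Then there is a positive function $\Delta=\Delta(r)\to0$ such that, outside a small set,
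\[
\Delta\,\Theta(r)\to\infty\qquad\text{and}\qquad\Theta(re^{\pm\Delta})\sim\Theta(r).
\]
\end{lemma}

\pf{Lemma~\ref{lem:growth}} Put $x=\log r$ and $v(x)=1/\Theta(e^x)$. The function $v$ decreases to $0$, and in the first case $v(x)=o(|x|)$. Fix an integer $k\ge1$. Let $E_k$ be the set of those $x$ for which $v$ drops by more than $v(x)/k$ on the interval $[x-kv(x),x+kv(x)]$. The length of such an interval is at most $2k^2$ times the drop. By Vitali's covering lemma, for $y$ close to the endpoint,
\[
|\{x\in E_k\colon x\ge y\}|\le10k^2\,v(y-kv(y)).
\]
The right-hand side is $o(|y|)$ in the first case and $o(1)$ in the second. Choose $y_k$ increasing to the endpoint so that, for $y\ge y_k$, it is at most $2^{-k}|y|$ or $2^{-k}$ respectively. Then the radii with $x\in\bigcup_k\bigl(E_k\cap[y_k,y_{k+1})\bigr)$ form a small set. Take $\Delta=kv(x)$ for $y_k\le x<y_{k+1}$. \epf

\pf{Corollary~\ref{cor}} Apply Lemma~\ref{lem:growth} to $\Psi$. Then apply Theorem~\ref{thm:hole} to the pairs of radii $(re^{-\Delta},r)$ and $(r,re^\Delta)$. For both pairs, $N\le C/\Delta=o(\Psi(r))$. \epf

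\subsection{The variational problem for Taylor series}
Let $F$ be the series \eqref{eq:Taylor}. Its space $\cH$ consists of the functions $g=\sum x_na_nz^n$, where the sum runs over the $n$ with $a_n>0$, and
\[
A^{-1}\sum|x_n|^2\le\|g\|^2\le A\sum|x_n|^2 .
\]
Put
\[
b_n=e^{-t}a_nr^n,\qquad\nu(r,t)=\sum_{n\ge0}\frac{b_n^2}{1+b_n^2}\le S(r,t),\qquad\nu(r)=\nu(r,0)\ge\tfrac12 .
\]
The function $t\mapsto S(r,t)$ is convex, with derivative $-2\nu(r,t)$. By the concavity of the logarithm, $S(r,t)\ge e^{-2t}S(r)$ for $t\ge0$.

\begin{lemma}\label{lem:Taylor}
{\rm(a)} There is an operator $T$ with $\log\det(I+T)\le S(r,t)$ and $\sigma_T^2\le Ae^{2t}\nu(r,t)$ on $r\bar\bD$.

\noindent{\rm(b)} If $\int u_\tau\dd\mu_r-u_\tau(0)\le t$, then $J(\tau)\ge S(r,t+\log A)-1$.
\end{lemma}

\pf{Lemma~\ref{lem:Taylor}} For (a), take $\langle Tg,g\rangle=A^{-1}\sum b_n^2|x_n|^2$. The first bound follows from Lemma~\ref{lem:det}. Since $\|g\|_T^2\ge A^{-1}\sum(1+b_n^2)|x_n|^2$, the second follows from \eqref{eq:sigma} and the Cauchy--Schwarz inequality.

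For (b), let $O$ be the outer function in $r\bD$ with $|O|=e^{u_\tau}$ on the boundary, and put $\theta=\|h\|^2+1$. As $\sigma_F^2(0)\le A$, we have
\[
|O(0)|^2\le e^{2t+2u_\tau(0)}\le Ae^{2t}\theta .
\]
Let $Q(g)=\int|g/O|^2\dd\mu_r$, so that $\bE Q(G_T)\le1$. Write $F/O=\sum X_n(z/r)^n$. Then $Q(F)=\sum|X_n|^2$, and $X_n$ equals $\xi_na_nr^n/O(0)$ plus a linear combination of $\xi_0,\dots,\xi_{n-1}$. Given these variables, $\xi_n$ has variance at least $A^{-1}$. Applying Lemma~\ref{lem:one} successively, we get
\[
\bE e^{-\theta Q(F)}\le\prod_{n\ge0}\bigl(1+A^{-2}b_n^2\bigr)^{-1}=e^{-S(r,t+\log A)}.
\]
On the other hand, by Jensen's inequality and Lemma~\ref{lem:cost},
\[
e^{-\theta}\le\bE e^{-\theta Q(G_T)}\le\det(I+T)\,\bE e^{-\theta Q(F)} .
\]
Together these give (b). \epf

\subsection{Proof of Theorem~\ref{thm:Taylor}}
By Jensen's formula, $\cN(r)=\int\log|F|\dd\mu_r-\log|F(0)|$. So $-\frac12\cN(r)$ is a $1$-Lipschitz functional of $\log|F|$ in $L^1(\rho)$, where $\rho$ is the average of $\mu_r$ and the unit mass at $0$. The first inequality in (i) follows from \eqref{eq:Lip} and Lemma~\ref{lem:Taylor}(b).

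For the second, put $t'=t+A/2$. Take $T$ from Lemma~\ref{lem:Taylor}(a) at the level $t'$, and let $h$ be the constant $\sqrt{\nu(r,t')}$. By convexity,
\[
J(h,T)\le S(r,t')+A\nu(r,t')\le S(r,t),
\]
while $\int u_\tau\dd\mu_r-u_\tau(0)\le\frac12\log(1+Ae^{2t'})\le t+C$. Now apply Theorem~\ref{thm:LD}(ii).

\smallskip
Next we estimate $\Psi$. If $\sigma_T<|h|$ on $r\bar\bD$, then $0\le u_\tau-\log|h|\le\frac12\log2$ there, and $\log|h|$ is harmonic. So Lemma~\ref{lem:Taylor}(b) applies with $t=\frac12\log2$. In the other direction, we use Lemma~\ref{lem:Taylor}(a) with $t=0$ and any constant $h>\sqrt{A\nu(r)}$. This gives
\begin{equation}\label{eq:PsiS}
S\bigl(r,\log(\sqrt2A)\bigr)-1\le\Psi(r)\le S(r)+A^2\nu(r).
\end{equation}
In particular, $cS-1\le\Psi\le CS$ and $|\Psi-S|\le C\nu$.

The lower bound in (ii) follows from (i) with $t=0$. The upper bound follows from Theorem~\ref{thm:log} and \eqref{eq:PsiS}.

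\smallskip
For (iii), the convexity of $S$ in $\log r$ gives
\[
S(re^\Delta)-S(r)\ge2\Delta\sum_{n\ge0}\frac{n\,a_n^2r^{2n}}{1+a_n^2r^{2n}}\ge2\bigl(\nu(r)-1-1/\Delta\bigr).
\]
By Lemma~\ref{lem:growth} applied to $S$, we have $\nu=o(S)$ outside a small set. Hence $\Psi\sim S$ there. Also $S_F\sim S$ there, because $0\le S-S_F\le2\nu$. By Corollary~\ref{cor}, $H\sim\Psi$ outside another small set. This proves (iii).

Under the regularity assumption of Section~\ref{sec:regular}, Lemma~\ref{lem:growth} is not needed. Any $\Delta=o(1-r)$ with $\Delta S(r)\to\infty$ then works for all $r$, first for $S$ and then for $\Psi\sim S$. \epf

\begin{thebibliography}{99}

\bibitem{Brody} R. Brody, Compact manifolds and hyperbolicity, Trans. Amer. Math. Soc. 235 (1978), 213--219.

\bibitem{BNPS} J. Buckley, A. Nishry, R. Peled, M. Sodin, Hole probability for zeroes of Gaussian Taylor series with finite radii of convergence, Probab. Theory Related Fields 171 (2018), 377--430.

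\bibitem{CD} S. Chatterjee, A. Dembo, Nonlinear large deviations, Adv. Math. 299 (2016), 396--450.

\bibitem{DGW} T.-C. Dinh, S. Ghosh, H. Wu, Hole event for random holomorphic sections on compact Riemann surfaces, arXiv:2402.11672.

\bibitem{Du} Y.-H. Du, Hole phenomenon of Gaussian analytic functions with power-exponential weights, arXiv:2602.24193.

\bibitem{Eldan} R. Eldan, Gaussian-width gradient complexity, reverse log-Sobolev inequalities and nonlinear large deviations, arXiv:1612.04346.

\bibitem{GN} S. Ghosh, A. Nishry, Gaussian complex zeros on the hole event: the emergence of a forbidden region, Comm. Pure Appl. Math. 72 (2019), 3--62.

\bibitem{HKPV} J. B. Hough, M. Krishnapur, Y. Peres, B. Vir\'ag, Zeros of Gaussian Analytic Functions and Determinantal Point Processes, Amer. Math. Soc., 2009.

\bibitem{KS} G. Kozma, W. Samotij, Lower tails via relative entropy, arXiv:2104.04850.

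\bibitem{Montanari} A. Montanari, Estimating random variables from random sparse observations, European Trans. Telecomm. 19 (2008), 385--403.

\bibitem{Nishry} A. Nishry, Hole probability for entire functions represented by Gaussian Taylor series, J. Anal. Math. 118 (2012), 493--507.

\bibitem{NishryT} A. Nishry, Topics in the value distribution of random analytic functions, PhD thesis, arXiv:1310.7542.

\bibitem{PV} Y. Peres, B. Vir\'ag, Zeros of the i.i.d. Gaussian power series: a conformally invariant determinantal process, Acta Math. 194 (2005), 1--35.

\bibitem{RT} P. Raghavendra, N. Tan, Approximating CSPs with global cardinality constraints using SDP hierarchies, Proc. SODA 2012, 373--387.

\bibitem{Sidak} Z. \v Sid\'ak, Rectangular confidence regions for the means of multivariate normal distributions, J. Amer. Statist. Assoc. 62 (1967), 626--633.

\bibitem{SK} O. Skaskiv, A. Kuryliak, The probability of absence of zeros in the disc for some random analytic functions, Math. Bull. Shevchenko Sci. Soc. 8 (2011); quoted here after \cite[Section~1.2.3]{BNPS}.

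\bibitem{Sodin} M. Sodin, Zeros of Gaussian analytic functions, Math. Res. Lett. 7 (2000), 371--381.

\bibitem{ST} M. Sodin, B. Tsirelson, Random complex zeroes, III. Decay of the hole probability, Israel J. Math. 147 (2005), 371--379.

\bibitem{WX} H. Wu, S.-Y. Xie, Hole probabilities of random zeros on compact Riemann surfaces, arXiv:2406.19114.

\bibitem{Zalcman} L. Zalcman, A heuristic principle in complex function theory, Amer. Math. Monthly 82 (1975), 813--817.

\bibitem{ZZ} O. Zeitouni, S. Zelditch, Large deviations of empirical measures of zeros of random polynomials, Int. Math. Res. Not. (2010), 3935--3992.

\end{thebibliography}

\end{document}
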